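# Occupation times of time-changed regenerative processes: Multiscale limits and the classification of limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all limit laws of the time that a recurrent regenerative process, run with an excursion-dependent inverse-subordinator clock, spends in a class of excursions. The centering and the scaling are arbitrary, and no regularity is assumed. A non-degenerate limit is a generalized arcsine law, or (up to sign) the law of a stable subordinator at an independent Mittag–Leffler time, or a stable law of index in $[1,2]$. We give necessary and sufficient conditions for each case.

We also extend the multiscale occupation-time limit theorem of Yamato (2026) to countably many classes, to all indices $\alpha\in[0,1]$, and to functional convergence in every coordinate. The classification shows that the extended theorem captures every class that has a non-degenerate scaling limit.

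## 1 Introduction

Two classical theorems describe the time that a null-recurrent process spends in part of its state space. Lamperti (1958) treated parts that receive a positive fraction of the time and found the generalized arcsine laws. Darling and Kac (1957) treated small parts and found the Mittag–Leffler laws. Each theorem has a converse, which says that regular variation is necessary. Lamperti's converse fixes the normalization to be $t$. The Darling–Kac converse allows any scaling, but it requires the occupation time to behave like a local time.

Lamperti's theorem was carried over to diffusions and to several rays by Barlow, Pitman and Yor (1989), Watanabe (1995) and Y. Yano (2017). Sera and K. Yano (2019) proved it, with its converse, for finitely many rays of an infinite ergodic transformation and all $\alpha\in[0,1]$. Sera (2020) obtained a joint functional version of the two theorems.

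Other normalizations give other limits. Takács (1959) derived limit laws for the sojourn time of an alternating process under stable-attraction hypotheses. Kasahara and Watanabe (2006) and Yamato and K. Yano (2019) proved stable fluctuation limits for diffusions and jumping-in diffusions. Kesten (1962) studied Markov and semi-Markov chains. As we recall it, that paper includes converses for regularly varying norming constants. We were unable to consult it, and we claim nothing new for that special case.

Our starting point is the multiscale limit theorem of Yamato (2026, Theorem 5.8), in which different classes of excursions are observed on different scales. It assumes finitely many classes, a partition preserved by the time change, and regularly varying tails with dominant index $\alpha\in(0,1)$. The sub-dominant coordinates converge in finite-dimensional distributions. The theorem gives sufficient conditions only.

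We make two contributions. First, Theorem 4.1 removes the finiteness and preservation assumptions, covers $\alpha\in[0,1]$, and gives functional convergence of all coordinates. Second, our main result, Theorem 5.1, characterizes the convergence of
$$\frac{O(t)-a(t)}{b(t)}$$
to a non-degenerate law, where $O$ is the occupation time of a class and $a,b$ are arbitrary functions. In this setting it contains both classical converses. As a consequence, if a single class has a non-degenerate scaling limit at one time, then the hypothesis of Theorem 4.1 holds, and all classes with such limits converge jointly as processes.

The main difficulty is that two Laplace exponents and the normalization are all unknown, so their oscillations could in principle cancel. We pass to limits along sequences, where convergence becomes an exact identity of types at all times. The shape of the limit law then decides which of four regimes occurs. In the hardest regime, the identity forces regular variation of the limit law itself, and we transfer this property back to the exponents.

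Section 2 describes the model, and Section 3 prepares the tools. Section 4 proves the multiscale limit theorem, and Section 5 proves the classification. Section 6 gives examples. Appendix A contains the proofs of the auxiliary lemmas.

## 2 Excursion-dependent time changes of regenerative processes

We work in the setting of Yamato (2026, Sections 2 and 3). Let $X$ be a càdlàg process that starts at $o$ and is regenerative and recurrent there. It has local time $L$, inverse local time $\eta$, excursion measure $\mathbf n$ and stagnancy rate $c$. Write $\zeta$ for the lifetime of an excursion.

Let $(D_0^{(i)})_{i\in I}$ be a finite or countable measurable partition of the excursion space, and put $I_0=I\cup\{0\}$. Let $F_0=\{t: X_t=o\}$, and for $i\in I$ let $F_i$ be the union of the excursion intervals of class $i$. Put $O^{(i)}(t)=\operatorname{Leb}(F_i\cap[0,t])$. By excursion theory, the processes $O^{(i)}\circ\eta$ are independent subordinators with Laplace exponents
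$$\Psi^{(0)}(q)=cq,\qquad \Psi^{(i)}(q)=\int_{D_0^{(i)}}(1-e^{-q\zeta})\,d\mathbf n\quad(i\in I).$$

Let $(Z^{(j)})$ be a countable family of independent, strictly increasing subordinators with exponents $\psi^{(j)}$, independent of $X$. A map $f$ assigns an index $j$ to each $i\in I_0$. Put
$$\widetilde O^{(j)}=\sum_{i:f(i)=j}O^{(i)},\qquad T_t=\sum_j Z^{(j)}\big(\widetilde O^{(j)}(t)\big),$$
and assume that $T$ is finite. Throughout, $u^{-1}(t)=\inf\{s:u(s)>t\}$. The time-changed process is $X^*=X\circ A$, where $A=T^{-1}$. Define
$$O^{*,(i)}(t)=\int_0^t1\{A_u\in F_i\}\,du,\qquad \mathcal T=T\circ\eta,\qquad \Gamma^{(i)}=O^{*,(i)}\circ\mathcal T,\qquad \ell=\mathcal T^{-1}=L\circ A.$$
Thus each excursion of $X^*$ keeps the label of the excursion of $X$ from which it comes. When the partition is preserved by the time change, these are the occupation times of Yamato (2026). The following is the argument of Section 4 of that paper, arranged so that preservation is not needed.

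**Proposition 2.1.** *We have $\sum_iO^{*,(i)}(t)=t$. The processes $\Gamma^{(i)}$ are independent subordinators with sum $\mathcal T$ and exponents $\Psi_i:=\Psi^{(i)}\circ\psi^{(f(i))}$.*

*Proof.* The sets $F_i$ partition $[0,\infty)$, which gives both sums. Moreover, $\Gamma^{(i)}_s=dT(F_i\cap[0,\eta_s])$.

Let $\rho_j(x)=\inf\{t:\widetilde O^{(j)}(t)\ge x\}$. This map sends Lebesgue measure to $d\widetilde O^{(j)}$, and $dT$ is the sum over $j$ of the images of $dZ^{(j)}$ under $\rho_j$. Hence, given $X$, the masses of $dT$ on disjoint bounded Borel sets $F$ are independent, with Laplace transforms
$$\exp\Big(-\sum_j\psi^{(j)}(q)\,d\widetilde O^{(j)}(F)\Big).$$
For $F=F_i\cap(\eta_s,\eta_{s'}]$ this equals $\exp\{-\psi^{(f(i))}(q)(O^{(i)}(\eta_{s'})-O^{(i)}(\eta_s))\}$. Multiply over finitely many classes and consecutive intervals, and take expectations. ∎

We write
$$\Psi=\sum_{i\in I_0}\Psi_i,\qquad h(t)=1/\Psi(1/t).$$
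Regular variation of an exponent always refers to $q\downarrow0$.

**Remark 2.2.** From now on we use only Proposition 2.1 and the monotonicity of the $O^{*,(i)}$. In particular, classes may be merged. The choice $Z^{(j)}_t=t$ gives results for $X$ itself.

## 3 Occupation times and Laplace exponents

Limits of subordinators may be killed, that is, they may jump to $\infty$. An exponent is called *linear* if it equals $dq$ for some $d\ge0$. Every exponent $g$ is concave, so $g(xq)\le xg(q)$ for $x\ge1$. We use two standard facts.

- **(F1)** A sequence of exponents that is bounded at $q=1$ has a subsequence converging pointwise on $(0,\infty)$ to an exponent. Such convergence implies convergence of the finite-dimensional distributions in $[0,\infty]$.
- **(F2)** A subordinator $\xi$ with drift $d$ satisfies $\mathbb P[\xi_s<ds+\varepsilon]>0$ for all $s,\varepsilon>0$. If its exponent is not linear, then $\mathbb P[\xi_s>x]>0$ for all $s,x>0$.

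### 3.1 Auxiliary lemmas

Let $u,v:[0,\infty)\to[0,\infty]$ be non-decreasing and right-continuous, with $u(0)=v(0)=0$. Call $(u,v)$ *admissible* if $u+v$ is unbounded and $u,v$ have no common discontinuity. Two independent subordinators, not both zero, are almost surely admissible. Define
$$\mathcal O(u,v)(t)=\sup_{s\ge0}\min\{u(s),\,t-v(s)\}.$$
This is a non-decreasing, 1-Lipschitz function of $t$. The proofs of the next two lemmas are in Appendix A.

**Lemma 3.1.** *Let $(u,v)$ be admissible. Then $\mathcal O(u,v)(t)$ lies between $u(s)$ and $t-v(s)$ for every $s\ge0$, and it is the only number that does so for all rational $s$. Moreover, $\mathcal O(v,u)(t)=t-\mathcal O(u,v)(t)$.*

The functions $O^{*,(i)}(t)$ and $t-O^{*,(i)}(t)$ are non-decreasing. At $t=\mathcal T_s$ they equal $\Gamma^{(i)}_s$ and $\mathcal T_s-\Gamma^{(i)}_s$. Comparing $t$ with $\mathcal T_s$ and applying Lemma 3.1, we obtain a form of Williams' formula:
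$$O^{*,(i)}=\mathcal O\big(\Gamma^{(i)},\mathcal T-\Gamma^{(i)}\big).\tag{3.1}$$

**Lemma 3.2.** *Let $U,V$ be independent subordinators, possibly killed, with non-zero exponents $\varphi,\psi$. Let $\mathbf e$ be an independent standard exponential variable, and put $m(t)=\mathbb E V^{-1}(t)$. The following hold for $t,q,x,z>0$.*

1. *$V^{-1}(\mathbf e/q)$ is exponential with rate $\psi(q)$, and $0<m(t)\le3/\psi(1/t)$.*
2. *$xm(t)\,(1-xm(t))\le 1-\mathbb Ee^{-xV^{-1}(t)}\le xm(t)$.*
3. *If $\psi$ is not constant, then the ratios $m(t')/m(t)$ take values greater than $1$ and arbitrarily close to $1$.*
4. *If $\psi$ is not linear, then $\mathbb P[V^{-1}(t)\le s]\ge Cs^k$ for $0<s\le1$, where $C,k>0$ depend on $t$.*
5. *We have*
$$\mathbb E\big[1-e^{-z\,\mathcal O(U,V)(\mathbf e/q)}\big]=\frac z{q+z}\cdot\frac{\varphi(q+z)}{\varphi(q+z)+\psi(q)}.$$

Part 5 is the classical double Laplace transform; see Watanabe (1995).

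### 3.2 Convergence along sequences

As in Sera (2020) and Yamato (2026), we use a Skorokhod coupling.

**Proposition 3.3.** *Let $I_0$ be finite, let $t_n\to\infty$, and put $r_n=h(t_n)$. Suppose that $r_n\Psi_i(q/t_n)\to\widetilde\Psi_i(q)$ for all $i$ and $q>0$. Let $J\subset\{i:\widetilde\Psi_i=0\}$, and suppose that for $i\in J$ there are $c_{n,i}>0$ with $r_n\Psi_i(q/c_{n,i})\to\chi_i(q)<\infty$.*

*Let $\xi^{(i)}$ be independent subordinators with exponents $\widetilde\Psi_i$ for $i\notin J$ and $\chi_i$ for $i\in J$. Put $S=\sum_{i\notin J}\xi^{(i)}$. Then the rescaled processes can be coupled with the $\xi^{(i)}$ so that the following hold.*

1. *For $i\notin J$, almost surely and locally uniformly,*
$$O^{*,(i)}(t_n\,\cdot)/t_n\to\mathcal O\Big(\xi^{(i)},\sum_{k\notin J,\,k\ne i}\xi^{(k)}\Big).$$
2. *For each continuity point $t>0$ of $\mathbb ES^{-1}(\cdot)$, almost surely,*
$$\ell(tt_n)/r_n\to S^{-1}(t),\qquad O^{*,(i)}(tt_n)/c_{n,i}\to\xi^{(i)}(S^{-1}(t))\quad(i\in J).$$

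*Proof.* By (F1), the variables $\Gamma^{(i)}(r_ns)/t_n$ for $i\in I_0$ and $\Gamma^{(i)}(r_ns)/c_{n,i}$ for $i\in J$, with $s$ rational, converge jointly in law. They take values in a compact metrizable product of copies of $[0,\infty]$, so Skorokhod's theorem makes the convergence almost sure. By right-continuity and (3.1), these variables determine all the processes in the statement.

Lying between two numbers is a closed condition. Hence Lemma 3.1 identifies every limit point of $O^{*,(i)}(tt_n)/t_n$. The Lipschitz bound makes the convergence locally uniform, which proves part 1.

In part 2, $S^{-1}$ is almost surely continuous at $t$. For rationals $s<S^{-1}(t)<s'$ we then have $S(s)<t<S(s')$. So $\mathcal T(r_ns)<tt_n<\mathcal T(r_ns')$ for large $n$, and therefore
$$s\le\ell(tt_n)/r_n\le s',\qquad \Gamma^{(i)}(r_ns)\le O^{*,(i)}(tt_n)\le\Gamma^{(i)}(r_ns').$$
For $i\in J$, the process $\xi^{(i)}$ is independent of $S$, hence almost surely continuous at $S^{-1}(t)$. Let $n\to\infty$, and then let $s,s'\to S^{-1}(t)$. ∎

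## 4 Multiscale limit theorem for occupation times

In this section $I_0$ may be infinite. We assume only that
$$\Psi\text{ is regularly varying with index }\alpha\in[0,1].\tag{RV}$$
With limits taken as $q\downarrow0$, define
$$\begin{aligned}
I_{\rm dom}&=\{i:\Psi_i/\Psi\to\beta_i\text{ for some }\beta_i>0\},\\
I_{\rm sub}&=\{i:\Psi_i/\Psi\to0,\ \Psi_i\text{ is regularly varying with index }\alpha_i\in(0,1]\},\\
I_{\rm res}&=\{i\notin I_{\rm sub}:\Psi_i/\Psi\to0\},
\end{aligned}$$
and let $I'$ be their union. Nothing is assumed about the other classes. Put $b_i(\lambda)=\lambda$ for $i\in I_{\rm dom}\cup I_{\rm res}$. For $i\in I_{\rm sub}$ and large $\lambda$, define $b_i(\lambda)$ by $\Psi_i(1/b_i(\lambda))=\Psi(1/\lambda)$.

Put $\beta_\infty=1-\sum_{i\in I_{\rm dom}}\beta_i\ge0$. Take independent subordinators $\xi^{(i)}$ with exponents $\beta_iq^\alpha$ for $i\in I_{\rm dom}\cup\{\infty\}$, and $q^{\alpha_i}$ for $i\in I_{\rm sub}$. The exponent $\beta_iq^0$ means pure killing at rate $\beta_i$. Let $S$ be the sum of the $\xi^{(k)}$ over $k\in I_{\rm dom}\cup\{\infty\}$, and let $S^{(i)}$ be the same sum with the term $i$ omitted. Set
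$$\Phi^{(i)}=\begin{cases}\mathcal O(\xi^{(i)},S^{(i)})&(i\in I_{\rm dom}),\\ \xi^{(i)}\circ S^{-1}&(i\in I_{\rm sub}),\\ 0&(i\in I_{\rm res}).\end{cases}$$

**Theorem 4.1.** *Assume (RV). As $\lambda\to\infty$,*
$$\left(\Big(\frac{O^{*,(i)}(\lambda\,\cdot)}{b_i(\lambda)}\Big)_{i\in I'},\ \frac{\ell(\lambda\,\cdot)}{h(\lambda)}\right)\xrightarrow{d}\Big((\Phi^{(i)})_{i\in I'},\ S^{-1}\Big)$$
*in the product topology, with the following factors.*

- *If $\alpha>0$, the factor is $D([0,\infty),\mathbb R)$ with the $M_1$-topology for those $i\in I_{\rm sub}$ with $\alpha_i<1$. It is $C([0,\infty),\mathbb R)$ for all other coordinates.*
- *If $\alpha=0$, every factor is $C((0,\infty),\mathbb R)$.*

*The spaces of continuous functions carry the topology of local uniform convergence.*

*Proof.* It suffices to treat a finite set $K\subset I'$ and a sequence $\lambda_n\to\infty$. Merge the classes outside $K$ into one class, with exponent $\Psi_*=\Psi-\sum_{i\in K}\Psi_i$. Then
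$$h(\lambda)\Psi_*(q/\lambda)\to\Big(1-\sum_{i\in K\cap I_{\rm dom}}\beta_i\Big)q^\alpha.$$
This is the exponent of the sum of the $\xi^{(k)}$ over $k\in(I_{\rm dom}\cup\{\infty\})\setminus K$. Likewise, $h(\lambda)\Psi_i(q/b_i(\lambda))$ tends to $\beta_iq^\alpha$, $q^{\alpha_i}$ or $0$ according as $i$ is dominant, sub-dominant or residual.

Apply Proposition 3.3 with $J=K\cap I_{\rm sub}$. The function $\mathbb ES^{-1}(t)=t^\alpha/\Gamma(1+\alpha)$ is continuous on $(0,\infty)$. So, almost surely, all coordinates converge at all positive rational times. If $\alpha>0$, they and their limits also vanish at $0$.

For monotone functions, convergence on a dense set containing $0$ implies $M_1$-convergence (Whitt, 2002, Corollary 12.5.1). Where the limit is continuous, the convergence is locally uniform. Finally, $S^{-1}$ is continuous when $\alpha>0$ and constant when $\alpha=0$, which gives the stated factors. ∎

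**Remark 4.2.** Under the hypotheses of Yamato (2026, Theorem 5.8), Karamata's theorem gives (RV) with $I'=I_0$ and $\beta_\infty=0$, and the normalizations agree asymptotically up to constants. Since the limits have no fixed discontinuities, Theorem 4.1 implies that theorem. The same paper notes the endpoint $\alpha_i=1$, and observes that $J_1$-convergence is impossible when $\alpha>0$ and $\alpha_i<1$.

**Remark 4.3.** For $i\in I_{\rm dom}$ with $\alpha,\beta_i<1$, the variable $\Phi^{(i)}(1)$ has Lamperti's generalized arcsine law with parameters $(\alpha,\beta_i)$. For $\alpha=0$ this is the Bernoulli law. For $i\in I_{\rm sub}$,
$$\mathbb Ee^{-z\Phi^{(i)}(1)}=E_\alpha(-z^{\alpha_i}),$$
where $E_\alpha$ is the Mittag–Leffler function and $E_0(-x)=1/(1+x)$.

## 5 Classification of limit laws

### 5.1 The classification theorem

Fix a class $i$, or a union of classes. Write
$$O=O^{*,(i)},\qquad U=\Gamma^{(i)},\qquad V=\mathcal T-U,\qquad \varphi=\Psi_i,\qquad\psi=\Psi-\Psi_i.$$
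We assume that $\varphi$ and $\psi$ are non-zero, since otherwise $O$ is deterministic.

Two laws have the same *type* if one is the image of the other under an increasing affine map. A family $(Y_t)$ has *limit type* $Y$ if $Y$ is non-degenerate and $(Y_t-a(t))/b(t)\xrightarrow{d}Y$ for some functions $a$ and $b>0$.

We use the convergence of types theorem (Billingsley, 1995, Theorem 14.2). It says that if $Y_n\xrightarrow dY$ and $b_nY_n+a_n\xrightarrow dY'$, with $b_n>0$ and both limits non-degenerate, then $b_n\to b>0$, $a_n\to a$ and $Y'\overset d=bY+a$.

For large $r$, define $c_\varphi(r)$ and $c_\psi(r)$ by $r\varphi(1/c_\varphi(r))=r\psi(1/c_\psi(r))=1$, and put
$$\Delta_r=\frac{U_r}{c_\varphi(r)}-\frac{V_r}{c_\psi(r)}.$$

**Theorem 5.1.** *The occupation time $O$ has a limit type if and only if one of the following holds.*

- **(I)** *(RV) holds with $\alpha<1$, and $\varphi/\Psi\to\beta\in(0,1)$.*
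- **(II)** *(RV) holds with $\alpha<1$, $\varphi/\Psi\to0$, and $\varphi$ is regularly varying with index $\gamma\in(0,1]$.*
- **(III)** *Condition (II) holds with $\psi$ in place of $\varphi$.*
- **(IV)** *Both $\varphi$ and $\psi$ are regularly varying with index $1$, and $(\Delta_r)$ has a limit type.*

*In case (I) the type is Lamperti's law with parameters $(\alpha,\beta)$. In case (II) it is the law with Laplace transform $E_\alpha(-z^\gamma)$, and in case (III) it is the reflection of that law. In case (IV) it is the limit type of $(\Delta_r)$, and it is stable with index in $[1,2]$.*

**Corollary 5.2.** *Let $I^\circ$ be the set of $i\in I_0$ such that $O^{*,(i)}(t)/b(t)$ has a non-degenerate limit law for some positive function $b$. If $I^\circ\neq\emptyset$, then (RV) holds with $\alpha<1$, and*
$$I^\circ=\{i\in I_{\rm dom}:\beta_i<1\}\cup I_{\rm sub}.$$
*In particular, the classes in $I^\circ$ converge jointly as processes, as in Theorem 4.1.*

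*Proof.* Such a limit is bounded below, whereas the types in (III) and (IV) are not. So every $i\in I^\circ$ satisfies (I) or (II). The reverse inclusion follows from Theorem 4.1. ∎

**Remark 5.3.** Condition (IV) can be read off from the Lévy measures $\nu_U,\nu_V$, because $\Delta_r$ is infinitely divisible. For $\delta=\delta(r)>0$, put
$$\Pi^+_r(x)=r\nu_U(x\delta c_\varphi,\infty),\qquad \Pi^-_r(x)=r\nu_V(x\delta c_\psi,\infty),$$
$$Q_r(\varepsilon)=\frac r{(\delta c_\varphi)^2}\int_{(0,\varepsilon\delta c_\varphi]}y^2\nu_U(dy)+\frac r{(\delta c_\psi)^2}\int_{(0,\varepsilon\delta c_\psi]}y^2\nu_V(dy).$$
We apply the convergence criterion in Sato (1999, Theorem 8.7).

- The limit type is Gaussian if and only if, for some $\delta$, we have $\Pi_r^\pm(x)\to0$ for all $x>0$ and $Q_r(1)\to1$.
- It is stable of index $\gamma<2$ if and only if, for some $\delta$, we have $\Pi^\pm_r(x)\to k_\pm x^{-\gamma}$ with $k_++k_->0$, and $\lim_{\varepsilon\downarrow0}\limsup_rQ_r(\varepsilon)=0$.

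### 5.2 Limit pairs

In this subsection and the next, we assume that $(O(t)-a(t))/b(t)\xrightarrow dY$ with $Y$ non-degenerate. After adding a multiple of $b$ to $a$, we may assume that $\mathbb P[Y<0]$ and $\mathbb P[Y>0]$ are positive. Then $0<a(t)<t$ for large $t$.

By (F1), every sequence $t_n\to\infty$ has a subsequence along which, with $r_n=h(t_n)$,
$$r_n\varphi(q/t_n)\to\tilde\varphi(q),\qquad r_n\psi(q/t_n)\to\tilde\psi(q).$$
We call $(\tilde\varphi,\tilde\psi)$ a *limit pair*. It satisfies $\tilde\varphi(1)+\tilde\psi(1)=1$. The pair is *linear* if $\tilde\varphi(q)+\tilde\psi(q)=q$. Otherwise it is *light* if $\tilde\varphi=0$, *heavy* if $\tilde\psi=0$, and *balanced* if neither exponent vanishes. We show that $Y$ determines which kind occurs.

**Lemma 5.4.** *If a balanced pair exists, then $Y$ is bounded. The pair is $(\beta q^\alpha,(1-\beta)q^\alpha)$, where $\alpha\in[0,1)$ and $\beta\in(0,1)$ are determined by $Y$.*

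*Proof.* Let $\tilde U,\tilde V$ be independent subordinators with exponents $\tilde\varphi,\tilde\psi$, and put $\tilde O=\mathcal O(\tilde U,\tilde V)$. By Proposition 3.3, $O(tt_n)/t_n\xrightarrow d\tilde O(t)$ for every $t>0$.

We first find the support of $\tilde O(t)$. If $\tilde\varphi$ is not linear, then (F2) with small $s$ shows that its right endpoint is $t$. If $\tilde\varphi(q)=dq$ and $\tilde V$ has drift $d'$, then $\tilde O(t)\le td/(d+d')$. By (F2) with $s=t/(d+d')$, this bound is the right endpoint. In both cases the right endpoint is $\kappa t$ with a constant $\kappa>0$. By symmetry, the left endpoint is $(1-\kappa')t$ with a constant $\kappa'>0$.

Since the pair is not linear, $\kappa=1$ or $\kappa'=1$. So $\tilde O(t)$ is non-degenerate, and it has the type of $Y$. In particular, $Y$ is bounded. The laws of $\tilde O(t)/t$ have the same type and the same endpoints, so they coincide for all $t$.

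The left side of Lemma 3.2(5), applied to $(\tilde U,\tilde V)$, therefore depends only on $z/q$. Hence $k(x):=\tilde\varphi(xq)/\tilde\psi(q)$ does not depend on $q$, for $x>1$ and by continuity for $x=1$. It follows that $\tilde\varphi=k(1)\tilde\psi$ and $\tilde\psi(xq)/\tilde\psi(q)=k(x)/k(1)$. So the pair has the stated form, with $\alpha\ne1$ because it is not linear.

Now $\kappa=\kappa'=1$. Thus the law of $\tilde O(1)$ is the unique law of the type of $Y$ with endpoints $0$ and $1$. It determines $k(x)=\beta x^\alpha/(1-\beta)$, and hence $\alpha$ and $\beta$. ∎

**Lemma 5.5.** *Suppose that $(t_n)$ gives a light pair. Then $Y$ is bounded below, unbounded above, and not stable.*

*Let $G$ be the Laplace transform of $Y-\operatorname{ess\,inf}Y$, and let $\tilde V$ have exponent $\tilde\psi$. Along a subsequence, there are $c_n\to\infty$, a strictly increasing exponent $\chi$ with $\chi(0+)=0$, and a positive function $\tilde b$, such that $r_n\varphi(z/c_n)\to\chi(z)$ and*
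$$\mathbb E\exp\big(-\chi(z)\tilde V^{-1}(t)\big)=G(\tilde b(t)z)\qquad(t,z>0).\tag{5.1}$$

*Proof.* Let $c_n$ be the smallest number with $c_n\ge a(t_n)\vee b(t_n)$ and $r_n\varphi(1/c_n)\le1$. Then $c_n\to\infty$, and $O(t_n)/c_n$ is tight. Pass to a subsequence along which $r_n\varphi(\cdot/c_n)$ converges to an exponent $\chi$. We may also assume that either $r_n\varphi(1/c_n)=1$ for all $n$, or $c_n=a(t_n)\vee b(t_n)$ for all $n$.

Let $\tilde U$ have exponent $\chi$ and be independent of $\tilde V$. Put $R_t=\tilde U(\tilde V^{-1}(t))$. By Proposition 3.3, $O(tt_n)/c_n\xrightarrow dR_t$ for all $t$ outside a countable set. Taking $t<1$ and using tightness, we see that $R_t$ is finite. Hence $\chi(0+)=0$.

We claim that $\chi\ne0$. In the first alternative, $\chi(1)=1$. In the second, $O(t_n)/c_n$ does not tend to $0$ in probability, and taking $t>1$ proves the claim. Thus $\chi$ is strictly increasing, and each $R_t$ is finite and not almost surely zero.

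Since $\tilde\psi$ is not linear, Lemma 3.2(4) gives, for $z\ge1$,
$$\mathbb Ee^{-zR_t}\ge e^{-\chi(1)}\,\mathbb P[\tilde V^{-1}(t)\le1/z]\ge C'z^{-k}.\tag{5.2}$$
So the support of $R_t$ has left endpoint $0$, and $R_t$ is non-degenerate. By convergence of types, $R_t$ has the type of $Y$ for all $t$ outside a countable set. By right-continuity, this extends to every $t>0$. Therefore $Y$ is bounded below, and (5.1) holds.

If a stable law is bounded below, then its translate with left endpoint $0$ has Laplace transform $e^{-Cz^\gamma}$. This is incompatible with (5.2), so $Y$ is not stable.

Finally, suppose that $Y$ is bounded. Then every $R_t$ is bounded, so $\chi$ is linear by (F2), and $R_t$ is a fixed multiple of $\tilde V^{-1}(t)$. By (F2) again, $\tilde V$ has a drift $d'>0$, and the right endpoint of $\tilde V^{-1}(t)$ is $t/d'$. Thus $\tilde b(t)$, and hence $\mathbb E\tilde V^{-1}(t)$, is proportional to $t$. Lemma 3.2(1) then shows that $\tilde\psi$ is linear, a contradiction. ∎

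For linear pairs we need an estimate of Anscombe type. Its useful feature is that tightness of the occupation time alone is a sufficient hypothesis. The proof is in Appendix A.

**Lemma 5.6.** *This lemma does not assume that $O$ has a limit type. Suppose that $t_n\to\infty$ and $r_n\Psi(q/t_n)\to q$. For $p_n\in[0,1]$ and $b_n>0$, put*
$$\Lambda_n(s)=\frac{U(r_ns)-p_n\mathcal T(r_ns)}{b_n},\qquad W_n(t)=\frac{O(tt_n)-p_ntt_n}{b_n}.$$
*If $(\Lambda_n(1))$ or $(W_n(1))$ is tight, then $W_n(t)-\Lambda_n(t)\to0$ in probability for every $t>0$.*

**Lemma 5.7.** *If $(t_n)$ gives a linear pair, then $Y$ is stable, and $b(2t_n)/b(t_n)\to2^{1/\gamma}$, where $\gamma$ is the index of $Y$.*

*Proof.* Apply Lemma 5.6 with $p_n=a(t_n)/t_n$ and $b_n=b(t_n)$. It gives $\Lambda_n(1)\xrightarrow dY$. Since $\Lambda_n$ is a Lévy process, $\Lambda_n(k)$ converges in law to the sum of $k$ independent copies of $Y$, for each integer $k\ge1$. The same is then true of $W_n(k)$.

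But $W_n(k)$ is an affine normalization of $O(kt_n)$. So this sum has the type of $Y$ for every $k$, which means that $Y$ is stable. For $k=2$, convergence of types gives the limit of $b(2t_n)/b(t_n)$. ∎

Heavy pairs are light pairs for $t-O(t)$, whose limit type is $-Y$. We have therefore shown the following.

| Kind of limit pair | Property of $Y$ |
|---|---|
| balanced | bounded |
| light | bounded below only, not stable |
| heavy | bounded above only, not stable |
| linear | stable |

These properties exclude one another. Hence **all limit pairs are of the same kind**.

### 5.3 Regular variation in the light case

**Proposition 5.8.** *If all limit pairs are light, then (II) holds.*

*Proof.* Clearly $\varphi/\Psi\to0$. Put $H=1-G$, which is strictly increasing with $H(0)=0$. For a light pair, write $m(t)=\mathbb E\tilde V^{-1}(t)$. Since $\tilde\psi(1)=1$, we have $m(1)\le3$. By (5.1) and Lemma 3.2(2),
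$$\chi(z)m(t)\big(1-\chi(z)m(t)\big)\le H(\tilde b(t)z)\le\chi(z)m(t).\tag{5.3}$$

*Step 1. If some limit pair has non-constant $\tilde\psi$, then $H$ is regularly varying at $0$ with an index $\gamma>0$.*

Let $\mathcal G$ be the set of $x>0$ for which $v(x)=\lim_{z\downarrow0}H(xz)/H(z)$ exists in $(0,\infty)$. This set is a multiplicative group, and $v$ is a non-decreasing homomorphism on it. Letting $z\downarrow0$ in (5.3), we obtain
$$\tilde b(t')/\tilde b(t)\in\mathcal G,\qquad v\big(\tilde b(t')/\tilde b(t)\big)=m(t')/m(t).$$
By Lemma 3.2(3), $v$ takes values greater than $1$ and arbitrarily close to $1$. So $\mathcal G$ is not cyclic, and it is therefore dense in $(0,\infty)$. It follows that $v(x)=x^\gamma$ on $\mathcal G$ for some $\gamma>0$. The monotonicity of $H$ extends this limit to all $x>0$.

*Step 2. The exponent $\varphi$ is regularly varying with a positive index.*

Fix $x>1$ and a sequence $q_n\downarrow0$ along which $\varphi(xq_n)/\varphi(q_n)$ converges to some $w$. Take $\varepsilon>0$ with $3\varepsilon<H(\infty)$ and $3x\varepsilon<1$. Choose $t_n\to\infty$ such that $r_n\varphi(q_n)=\varepsilon$, and apply Lemma 5.5 along a subsequence.

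By (5.3), $H(\infty)\le3\chi(\infty)$. So there is a unique $y>0$ with $\chi(y)=\varepsilon$. The functions $r_n\varphi(\cdot/c_n)$ are increasing, and they converge to the continuous, strictly increasing function $\chi$. Hence $q_nc_n\to y$ and
$$w=\chi(xy)/\chi(y).$$
Put $u=\tilde b(1)y$. Since $\chi(xy)\le x\varepsilon$, applying (5.3) at $t=1$ with $z=y$ and $z=xy$ gives
$$H(u)\le3\varepsilon,\qquad (1-3x\varepsilon)\,w\le\frac{H(xu)}{H(u)}\le\frac w{1-3x\varepsilon}.$$

Suppose first that Step 1 applies. Letting $\varepsilon\downarrow0$ forces $u\to0$, and so $w=x^\gamma$.

Otherwise every limit pair has $\tilde\psi\equiv1$, and $\tilde V^{-1}(1)$ is standard exponential. Then (5.1) reads $G(\tilde b(1)z)=1/(1+\chi(z))$. Thus
$$G(u)=\frac1{1+\varepsilon},\qquad w=\frac{1/G(xu)-1}{\varepsilon}>1.$$
For fixed $\varepsilon$, the first equation determines $u$. So $w$ does not depend on the sequence $(q_n)$.

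In both cases, $\lim_{q\downarrow0}\varphi(xq)/\varphi(q)$ exists and exceeds $1$ for every $x>1$. So $\varphi$ is regularly varying with an index $\gamma>0$. Concavity gives $\gamma\le1$.

*Step 3. Condition (RV) holds with $\alpha<1$.*

Here we can follow the proof of the Darling–Kac converse (Bingham, Goldie and Teugels, 1987, Section 8.11). By Step 2, $\chi(z)=\chi(1)z^\gamma$. So (5.1) shows that $\tilde V^{-1}(t)/m(t)$ has the same law for every $t$ and every limit pair. Let $W>0$ have this law and be independent of $\mathbf e$.

By Lemma 3.2(1), the product $W\cdot\tilde\psi(q)\,m(\mathbf e/q)$ is standard exponential. Hence
$$\mathbb E[W^{\mathrm i\theta}]\;\mathbb E\big[(\tilde\psi(q)m(\mathbf e/q))^{\mathrm i\theta}\big]=\Gamma(1+\mathrm i\theta)\ne0\qquad(\theta\in\mathbb R).$$
So the law of $\tilde\psi(q)m(\mathbf e/q)$ depends neither on $q$ nor on the pair.

A non-decreasing right-continuous function of $\mathbf e$ is determined by its law. Therefore $\tilde\psi(q)m(t/q)=g(t)$ for a single function $g$. Taking $q=1$ gives $m=g$, and so $\tilde\psi(q)=g(t)/g(t/q)$ for all $t$ and $q$. Thus $\tilde\psi$ is multiplicative and is the same for all pairs. It follows that $\tilde\psi(q)=q^\alpha$, which is (RV). Since the pairs are not linear, $\alpha<1$. ∎

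### 5.4 Proof of Theorem 5.1

We use the following elementary fact, proved in Appendix A.

**Lemma 5.9.** *Let $P_t$ and $Q_t$ be independent, and suppose that $P_t-Q_t$ is tight after centering. Then $P_t$ and $Q_t$ are tight after centering at their medians. Consequently, multiplying $P_t$ and $Q_t$ by deterministic factors tending to $1$ changes $P_t-Q_t$ only by a deterministic term and a term tending to $0$ in probability.*

**Necessity.** If all limit pairs are balanced, Lemma 5.4 gives (I). If all are light or all are heavy, Proposition 5.8 gives (II) or (III).

Suppose that all limit pairs are linear. By Lemma 5.7, $Y$ is stable with some index $\gamma$, and $b(2t)/b(t)\to2^{1/\gamma}$. Since $0\le O(t)\le t$ and $Y$ is non-degenerate, $b(t)/t$ is bounded for large $t$. Hence $\gamma\ge1$, and the support of $Y$ is $\mathbb R$ (Sato, 1999, Theorem 24.10). Using $0\le O(t)\le t$ again, we obtain
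$$a/b\to\infty,\qquad(t-a)/b\to\infty.$$

Put $r=h(t)$ and $\Lambda=(U_r-(a/t)\mathcal T_r)/b$. Lemma 5.6 gives $\Lambda\xrightarrow dY$, and $\mathcal T_r/t\to1$ in probability. Therefore, in probability,
$$\frac{U_r}a=\frac{\mathcal T_r}t+\frac ba\Lambda\to1,\qquad\frac{V_r}{t-a}=\frac{\mathcal T_r}t-\frac b{t-a}\Lambda\to1.$$
Taking Laplace transforms gives $r\varphi(z/a)\to z$ and $r\psi(z/(t-a))\to z$ for all $z>0$. Thus $a\sim c_\varphi(r)$ and $t-a\sim c_\psi(r)$. As $r$ runs through all large values, it follows that $\varphi$ and $\psi$ are regularly varying with index $1$.

Finally,
$$\Lambda=\frac1\delta\Big(\frac{U_r}a-\frac{V_r}{t-a}\Big),\qquad\text{where }\delta=\frac{tb}{a(t-a)}.$$
By Lemma 5.9, $(\Delta_r)$ has limit type $Y$. So (IV) holds.

**Sufficiency.** In cases (I) and (II), apply Theorem 4.1 and Remark 4.3. The limits are non-degenerate because $\alpha<1$. In case (III), apply the same results to $t-O(t)$.

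Assume (IV), and choose $\delta=\delta(r)$ such that $\Delta_r/\delta$ converges to $Y$ after centering. Let $u$ and $v$ be medians of $U_r$ and $V_r$. Regular variation with index $1$ gives $U_r/c_\varphi(r)\to1$ and $V_r/c_\psi(r)\to1$ in probability. So $u\sim c_\varphi(r)$ and $v\sim c_\psi(r)$.

By Lemma 5.9, the family
$$\Lambda=\frac1\delta\Big(\frac{U_r}u-\frac{V_r}v\Big)=\frac{U_r-u}{\delta u}-\frac{V_r-v}{\delta v}$$
is tight, and it converges to $Y$ after centering. With $p=u/(u+v)$ and $b=\delta uv/(u+v)$, we have $\Lambda=(U_r-p\mathcal T_r)/b$.

Take $r=h(t)$. Since $\Psi$ is regularly varying with index $1$, Lemma 5.6 applies along every sequence. It gives $(O(t)-pt)/b-\Lambda\to0$ in probability. So $O$ has limit type $Y$. By the necessity part, $Y$ is stable with index in $[1,2]$. ∎

**Remark 5.10.** In case (IV), the normalized variables $O(t)$ and $\Delta_{h(t)}$ differ by a term tending to $0$ in probability. So joint convergence of several such classes is equivalent to joint convergence of the corresponding variables $\Delta$.

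The theorem does not address degenerate limits. Nor does it cover the time spent in a set that a single excursion can both enter and leave, since $U$ and $V$ are then dependent.

## 6 Examples

Let $X$ jump from $o$ to a leaf $i$ at rate $w_i$, where $\sum_iw_i<\infty$. It stays at the leaf for an independent time with law $\mu_i$ and then returns to $o$. Take the time spent at $o$ as local time, and let each leaf be a class. Then
$$\Psi^{(0)}(q)=q,\qquad\Psi^{(i)}(q)=w_i\int(1-e^{-qx})\,\mu_i(dx).$$
We take $f(i)=i$.

**Example 6.1 (No dominant class).** Let $w_i=2^{-i}$, and let every $\mu_i$ be standard exponential. Put $\psi^{(0)}(q)=q$ and $\psi^{(i)}(q)=q^{\alpha_i}$, where $1>\alpha_1>\alpha_2>\cdots$ and $\alpha_i\to\alpha\in[0,1)$. Then
$$\Psi_i(q)=2^{-i}\frac{q^{\alpha_i}}{1+q^{\alpha_i}}\quad(i\ge1),$$
and $\Psi_i/\Psi\le\Psi_i/\Psi_{i+1}\to0$ for every $i\ge0$.

For $x>1$, the ratio $\Psi(xq)/\Psi(q)$ is a weighted average of the ratios $\Psi_i(xq)/\Psi_i(q)$, and each fixed weight tends to $0$. For $i\ge1$ these ratios lie in $[1,x^{\alpha_i}]$. When $\alpha>0$, they converge to $x^{\alpha_i}$ uniformly in $i$. Hence (RV) holds with index $\alpha$.

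So every class is sub-dominant and $\beta_\infty=1$. Theorem 4.1 gives joint convergence on infinitely many different scales. The limiting clock $S$ comes from no individual class.

**Example 6.2 (Oscillations cannot cancel).** Take one leaf, with $w_1=1$ and $\mu_1$ standard exponential. Let
$$\psi^{(j)}(q)=\sum_{k\in\mathbb Z}2^{-k\theta_j}(1-e^{-2^kq}),\qquad0<\theta_0<\theta_1<1.$$
Then $\Psi\sim\psi^{(0)}$. This exponent satisfies $\psi^{(0)}(2q)=2^{\theta_0}\psi^{(0)}(q)$ but is not a power, so it is not regularly varying. By Theorem 5.1, no centering and scaling give either occupation time a non-degenerate limit, whatever the relation between $\theta_0$ and $\theta_1$.

**Example 6.3 (Cauchy fluctuations).** Take two leaves $\pm$ and no time change. Suppose that
$$w_\pm\mu_\pm(x,\infty)\sim x^{-1}(\log x)^{k_\pm-1},\qquad k_\pm>0.$$
For the class $+$, we have $c_\varphi(r)\sim r(\log r)^{k_+}/k_+$ and $c_\psi(r)\sim r(\log r)^{k_-}/k_-$. With $\delta=1/\log r$, Remark 5.3 applies, with $\Pi_r^\pm(x)\to k_\pm/x$.

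The limit type is therefore $1$-stable with skewness $(k_+-k_-)/(k_++k_-)$. This holds even when $k_+<k_-$, in which case the class receives a vanishing fraction of the time.

## Appendix A Proofs of auxiliary results

*Proof of Lemma 3.1.* Put $\sigma=(u+v)^{-1}(t)<\infty$, with the convention $u(0-)=v(0-)=0$. We have $u(s)\le t-v(s)$ for $s<\sigma$, and the reverse inequality for $s\ge\sigma$. So $x$ lies between $u(s)$ and $t-v(s)$ for all $s$, or equivalently for all rational $s$, if and only if
$$\max\{u(\sigma-),\,t-v(\sigma)\}\le x\le\min\{u(\sigma),\,t-v(\sigma-)\}.$$
The left side is $\mathcal O(u,v)(t)$. Now $u(\sigma-)+v(\sigma-)\le t\le u(\sigma)+v(\sigma)$. So both sides equal $u(\sigma)$ if $u$ is continuous at $\sigma$, and both equal $t-v(\sigma)$ if $v$ is. The last assertion follows from the symmetry of the characterization. ∎

*Proof of Lemma 3.2.* (1) We have $\mathbb P[V^{-1}(\mathbf e/q)>s]=\mathbb Ee^{-qV_s}=e^{-s\psi(q)}$. Hence $1/\psi(1/t)=\mathbb Em(t\mathbf e)\ge e^{-1}m(t)$. Right-continuity at $0$ gives $V^{-1}(t)>0$.

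(2) On $[0,\infty)$ we have
$$dm=\int_0^\infty\mathbb P[V_s\in\cdot\,]\,ds,\qquad dm*dm=\int_0^\infty s\,\mathbb P[V_s\in\cdot\,]\,ds.$$
Thus $\mathbb E[V^{-1}(t)^2]=2(dm*dm)[0,t]\le2m(t)^2$. Now use $y-y^2/2\le1-e^{-y}\le y$.

(3) The two measures above have the same null sets, so the support of $dm$ is closed under addition. The Laplace transform of $dm$ is $1/\psi$, which is not constant. So the support contains some $y>0$, and hence all its positive integer multiples. The sequence $m((2k+1)y)$ is therefore strictly increasing. By (1) it grows at most linearly in $k$. So the ratios of consecutive terms have lower limit $1$.

(4) For some $\varepsilon>0$, jumps larger than $\varepsilon$ arrive at a positive rate, where killing counts as an infinite jump. Fix an integer $k>t/\varepsilon$. If $k$ such jumps arrive by time $s$, then $V^{-1}(t)\le s$. This event has probability at least $Cs^k$ for $s\le1$.

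(5) By the definition of $\mathcal O$ and right-continuity, $\mathcal O(U,V)(t)>x$ if and only if $x+V(U^{-1}(x))<t$. So the left side equals
$$\int_0^\infty ze^{-(q+z)x}\,\mathbb Ee^{-\psi(q)U^{-1}(x)}\,dx.$$
Apply (1) to $U$, with $q+z$ in place of $q$. ∎

*Proof of Lemma 5.6.* Write $[x]=\max\{-1,\min\{x,1\}\}$. For a Lévy process $\Lambda$ of bounded variation, with drift $d$ and Lévy measure $\Pi$, put
$$N(\Lambda)=\Big|d+\int[x]\,\Pi(dx)\Big|+\int[x]^2\,\Pi(dx).$$
We use three properties of $N$.

(a) The function $\sigma\mapsto N(\Lambda/\sigma)$ is continuous and tends to $0$ as $\sigma\to\infty$, by dominated convergence. For $\sigma\ge1$ we have $[\sigma x]^2\le\sigma^2[x]^2$ and $|[\sigma x]-\sigma[x]|\le\sigma^2[x]^2$. Hence $N(\sigma\Lambda)\le2\sigma^2N(\Lambda)$.

(b) By the convergence criterion for infinitely divisible laws (Sato, 1999, Theorem 8.7), $N(\Lambda_n)$ is bounded if $(\Lambda_n(1))$ is tight. It tends to $0$ if $\Lambda_n(1)\to0$ in probability.

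(c) With $N=N(\Lambda)$, we have
$$\mathbb P\Big[\sup_{s\le\delta}|\Lambda(s)|>\varepsilon+\delta N\Big]\le\delta N(1+\varepsilon^{-2}).$$
Indeed, a jump of modulus greater than $1$ occurs by time $\delta$ with probability at most $\delta N$. Apply Kolmogorov's maximal inequality to the centered version of the process whose jumps $x$ are replaced by $[x]$.

Now put $\ell_n=\ell(tt_n)/r_n$. Since $\mathcal T(r_ns)/t_n\to s$ in probability, we have $\ell_n\to t$ in probability. On each jump interval of $\mathcal T$, the function $O$ is affine. Hence $W_n(t)$ lies between $\Lambda_n(\ell_n-)$ and $\Lambda_n(\ell_n)$.

If $N(\Lambda_n)$ is bounded, apply (c) to the increments of $\Lambda_n$ on $[t-\delta,t+\delta]$. Letting $n\to\infty$ and then $\delta\downarrow0$ proves the assertion. By (b), this settles the case in which $(\Lambda_n(1))$ is tight.

It remains to show that $N(\Lambda_n)$ is bounded when $(W_n(1))$ is tight. Suppose instead that $N(\Lambda_n)\to\infty$ along a subsequence. By (a), there are $\sigma_n\ge1$ with $N(\Lambda_n/\sigma_n)=1$, and necessarily $\sigma_n\to\infty$. The case already proved, with $b_n\sigma_n$ in place of $b_n$, gives
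$$\big(\Lambda_n(1)-W_n(1)\big)/\sigma_n\to0\quad\text{in probability}.$$
By tightness, $\Lambda_n(1)/\sigma_n\to0$ in probability. Then (b) gives $N(\Lambda_n/\sigma_n)\to0$, a contradiction. ∎

*Proof of Lemma 5.9.* Let $P'_t$ and $Q'_t$ be the variables centered at their medians. Each of the events $\{P'_t-Q'_t\ge0\}$ and $\{P'_t-Q'_t\le0\}$ has probability at least $1/4$. Since $P'_t-Q'_t$ is tight after centering, it is therefore tight itself. By independence,
$$\mathbb P[|P'_t|>K]\le2\,\mathbb P[|P'_t-Q'_t|>K],$$
and the same bound holds for $Q'_t$. The last assertion follows by writing each variable as its median plus a tight term. ∎
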